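# Real enumerative geometry and the limits of degeneration

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

When the figures in an enumerative problem are real, its solutions need not be. Following Sottile [S1], we call the problem *fully real* if some general choice of real figures makes every solution real.

Several large classes of problems have this property. Fulton, and Ronga, Tognoli and Vust [RTV], established it for the 3264 conics. Vakil [V2] proved it for all Schubert problems on Grassmannians, and Mukhin, Tarasov and Varchenko [MTV] showed that osculating flags are witnesses. Brugallé and Puignau [BP] proved it for conics meeting linear spaces in $\mathbb P^n$. It can also fail. Klein's bound on real flexes allows at most 8 of the 24 cuspidal cubics through seven real points to be real, an observation we recall as Kharlamov's.

Two central questions remain. Is every Schubert problem on a flag manifold fully real [S2]? Is the problem of rational curves of degree $d\ge3$ meeting linear spaces in $\mathbb P^n$ fully real [BP]? This paper falls short of settling either. We ask instead how far the usual method can go, which is to move the figures close to a special position.

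Our main result is that the classical specialization fails as soon as one passes beyond conics. It moves the linear spaces into a hyperplane one after another, and it underlies Vakil's recursion [V1], floor diagrams [BM], and the proof in [BP]. We show that it always leaves at least 30 of the 80160 twisted cubics meeting twelve real lines non-real. This holds for every general limiting configuration and every choice of the sides from which the lines approach. The cubics concerned come in pairs, each real or not according to a sign. We group these signs into sets of six, indexed by triangles, and find that each set has product $-1$.

In degree $d\ge4$ the method fails for a simpler reason, the appearance of higher roots of unity. This mechanism is familiar from the multiplicities in [V1] and [M].

Sections 2 through 4 contain these results. Section 5 gives an elementary problem on rational normal curves for which no choice of real figures succeeds: for odd $n$, exactly one of its $n^n$ solutions is real.

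On Grassmannians the method does much better. Section 6 shows that an intersection of translates of arbitrary subvarieties is fully real once each subvariety passes a test of its own. This replaces the real effective algebraic equivalence of [S1] by a weaker requirement. Section 7 deduces that every problem of linear spaces on an intersection of quadrics is fully real, and extends the theorem of [S1] on planes meeting rational normal curves.

## 2. Rational curves meeting linear spaces

### 2.1. Conventions

Varieties are complex and defined over $\mathbb R$. *General* means outside a proper algebraic subset. An *instance* of a problem is a choice of its figures. A solution of a square system of equations is *nonsingular* if the Jacobian matrix is invertible there.

### 2.2. The problem

Fix $d,n\ge3$ and put $m=(n+1)d+n-3$. Let $L_1,\dots,L_m\subset\mathbb P^n$ be linear spaces of codimension two. A *solution* is a map $\varphi:\mathbb P^1\to\mathbb P^n$ of degree $d$, with distinct points $z_1,\dots,z_m$ satisfying $\varphi(z_j)\in L_j$, taken up to reparametrization. It is *real* if $\varphi$ and all $z_j$ are real in some parametrization. All cross ratios of the $z_j$ are then real.

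For a general instance, the solutions are nonsingular and correspond bijectively to the rational curves of degree $d$ meeting every $L_j$ [FP]. If the instance is also real, the real solutions correspond to the real curves.

### 2.3. Specialization into a hyperplane

Write points of $\mathbb P^n$ as $[x:y]$, with $x\in\mathbb C^n$ and $y\in\mathbb C$. Given real linear forms $f_j,g_j$ on $\mathbb C^n$ and nonzero real numbers $\varepsilon_j$, set
$$L_j=\{g_j(x)=0,\ \ y=\varepsilon_jf_j(x)\}\subset\mathbb P^n,\qquad K_j=\{f_j=g_j=0\}\subset\mathbb P^{n-1}.$$
As $\varepsilon_j\to0$, the space $L_j$ moves into the hyperplane $y=0$.

We call the instance *$\delta$-stretched* if $|\varepsilon_j/\varepsilon_{j+1}|<\delta$ for all $j<m$. The forms are fixed first, and $\delta$ may depend on them. The signs of the $\varepsilon_j$ are unrestricted. This is the algebraic counterpart of the decomposing configurations of [BP], except that the forms need not be degenerate.

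## 3. Curves near a chain of lines

We construct solutions whose projections to $\mathbb P^{n-1}$ are close to a chain of $d$ lines.

### 3.1. Chains

Fix independent real linear forms $\ell,\ell'$ on $\mathbb C^n$. Consider vectors $P_0,\dots,P_d$ with
$$\ell(P_k)=1\ \text{ for all }k,\qquad \ell'(P_0)=\ell'(P_d)=0.$$
These tuples form an affine space of dimension $(d+1)(n-1)-2=m-2d$. Call a tuple a *chain* if any three consecutive vectors are independent and $\ell'(P_1)\ell'(P_{d-1})\neq0$. Its lines are $\Lambda_k=\langle P_{k-1},P_k\rangle$.

Choose a partition
$$\{2d+1,\dots,m\}=J_1\sqcup\dots\sqcup J_d,\qquad |J_1|=2n-4,\qquad |J_k|=n-1\ \ (k\ge2).$$
The indices $1,\dots,d$ have *level* 1. The index $d+k$ and the elements of $J_k$ have level $k$. For an index $j$ of level $k$, introduce an unknown $\tau_j$ and put
$$M_j=P_{k-1}+\tau_jP_k .$$
The condition that $\Lambda_k$ meet $K_j$ for each $j\in J_k$ gives the square system
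$$f_j(M_j)=g_j(M_j)=0\qquad(j>2d).\tag{1}$$

### 3.2. Lemma

*For general forms, (1) has a nonsingular solution in which $(P_0,\dots,P_d)$ is a chain and the $\tau_j$ are nonzero and distinct.*

**Proof:** The étale locus of a morphism has open image, so it suffices to find one such solution for one choice of forms. Take any chain and any nonzero distinct $\tau_j$. For $j\in J_k$, choose $f_j$ with $f_j(M_j)=0\neq f_j(P_k)$, and choose $g_j$ from a basis of the annihilator of $\Lambda_k$, which has dimension $n-2$. For $k=1$, use each basis form twice. For $k\geq2$, take a basis whose first form is nonzero on $P_{k-2}$. Use that form twice and each other form once.

A vector $(\dot P,\dot\tau)$ in the kernel of the Jacobian satisfies
$$g_j(\dot P_{k-1}+\tau_j\dot P_k)=0\qquad(j\in J_k).$$
For $k=1$, this puts $\dot P_0$ and $\dot P_1$ in $\Lambda_1\cap\ker\ell=\mathbb C(P_1-P_0)$. Since $\ell'(\dot P_0)=0$, we get $\dot P_0=0$.

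Suppose $\dot P_{k-1}\in\mathbb C(P_{k-1}-P_{k-2})$. The repeated form forces $\dot P_{k-1}=0$. Then $\dot P_k\in\Lambda_k$, so $\dot P_k\in\mathbb C(P_k-P_{k-1})$. At the last step, $\ell'(\dot P_d)=0$ gives $\dot P_d=0$. The equations involving $f_j$ now give $\dot\tau_j=0$. ∎

### 3.3. The constants of a chain

Fix a solution as in Lemma 3.2. For $j\le2d$, define $\tau_j$ by
$$g_j(M_j)=0.\tag{2}$$
As the forms are general, all $m$ numbers $\tau_j$ are finite, nonzero and distinct, and $f_j(M_j)\neq0$ for $j\le 2d$. Put
$$\eta_1=\frac{f_{d+1}(M_{d+1})}{\prod_{j=1}^d(\tau_{d+1}-\tau_j)},\qquad 
\eta_k=\frac{f_{d+k}(M_{d+k})}{\tau_{d+k}^{\,d-k+1}}\quad(2\le k\le d).$$

Choose distinct $a,b\in J_2$. We will test reality using the cross ratio $\chi$ of a solution, together with a nonzero constant $\gamma$:
$$\chi=\frac{(z_1-z_2)(z_a-z_b)}{(z_1-z_a)(z_2-z_b)},\qquad \gamma=\frac{(\tau_1-\tau_2)(\tau_a-\tau_b)}{\tau_a\tau_b}.$$

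### 3.4. Proposition

*For $1\le k<d$, choose complex numbers $\sigma_k$ and $r_k$ with*
$$\sigma_k^{\,d-k}=\varepsilon_{d+k}/\varepsilon_{d+k+1},\qquad r_k^{\,d-k}=\eta_k/\eta_{k+1}.$$
*For small $\delta$, every $\delta$-stretched instance has a solution with the following properties. As $\delta\to0$, uniformly in the $\varepsilon_j$, the projection of $\varphi(z_j)$ to $\mathbb P^{n-1}$ tends to $[M_j]$, and*
$$\chi/\sigma_1\longrightarrow r_1\gamma .$$

**Proof:** Take as unknowns the $P_k$, the $\tau_j$, the coefficients of a polynomial $c(t)=c_0+\dots+c_dt^d$, and nonzero numbers $\rho_1,\dots,\rho_{d-1}$. There are $2m$ in all. Put
$$s_k=\sigma_k\rho_k,\qquad T_1=1,\qquad T_{k+1}=T_k/s_k,$$
and define $\varphi=[x:y]$ by
$$x(t)=\sum_{i=0}^d\frac{t^i}{T_1\cdots T_i}\,P_i,\qquad y(t)=\varepsilon_{d+1}\,c(t).$$
For $j$ of level $k$, let $z_j=T_k\tau_j$.

Substitute $t=T_k\tau$ and divide $x$ and $y$ by $t^{k-1}/(T_1\cdots T_{k-1})$. Then $x$ becomes
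$$X_k(\tau)=P_{k-1}+\tau P_k+O(s).$$
Here $O(s)$ denotes a polynomial in the $s_i$ without constant term, whose coefficients are holomorphic in the unknowns and in $\tau\neq0$.

To find what $y$ becomes, let $W_k=T_1\cdots T_{k-1}T_k^{\,d-k+1}$. We have $W_1=1$ and $W_{k+1}/W_k=s_k^{-(d-k)}$. Hence
$$\varepsilon_{d+1}W_k=\varepsilon_{d+k}/R_k,\qquad\text{where }R_k=\prod_{i<k}\rho_i^{\,d-i}.$$
Thus $y$ becomes $\varepsilon_{d+k}Y_k(\tau)$, where
$$Y_1(\tau)=c(\tau),\qquad Y_k(\tau)=c_d\,\tau^{d-k+1}/R_k+O(s)\quad(k\ge2).$$

For $j$ of level $k$, the condition $\varphi(z_j)\in L_j$ consists of $g_j(X_k(\tau_j))=0$ and one of the following equations:
$$
\begin{aligned}
c(\tau_j)&=(\varepsilon_j/\varepsilon_{d+1})\,f_j(X_1(\tau_j)) &&\text{if } j\le d,\\
Y_k(\tau_j)&=f_j(X_k(\tau_j)) &&\text{if } j=d+k,\\
f_j(X_k(\tau_j))&=(\varepsilon_{d+k}/\varepsilon_j)\,Y_k(\tau_j) &&\text{if } j\in J_k.
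\end{aligned}
$$
Regard the $\sigma_k$ and the displayed ratios as independent complex parameters. They all tend to zero with $\delta$. When they vanish, the system consists of (1), (2), and
$$c(\tau_1)=\dots=c(\tau_d)=0,\qquad c(\tau_{d+1})=f_{d+1}(M_{d+1}),\tag{3}$$
$$c_d\,\tau_{d+k}^{\,d-k+1}/R_k=f_{d+k}(M_{d+k})\qquad(2\le k\le d).\tag{4}$$

Equations (3) determine $c$ by interpolation and give $c_d=\eta_1$. Equations (4) then say that $R_k=\eta_1/\eta_k$, so they hold for $\rho_k=r_k$. The Jacobian of (1)–(4) is block triangular. Its first block is invertible by Lemma 3.2, the second is diagonal with nonzero entries, the third is Vandermonde, and the fourth is triangular with nonzero diagonal. The implicit function theorem gives a nearby solution for all small values of the parameters.

The points $z_j$ are distinct when $\delta$ is small. For any $t$, all but two consecutive coefficients in the sum defining $x(t)$ are uniformly negligible compared with the largest one. Consecutive $P_i$ are independent, so $x(t)$ never vanishes, and $\varphi$ has degree $d$. The formula for $X_k$ gives the first limit. Finally,
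$$\chi=s_1\,\frac{(\tau_1-\tau_2)(\tau_a-\tau_b)}{(s_1\tau_1-\tau_a)(s_1\tau_2-\tau_b)},$$
which gives the second. ∎

## 4. Stretched instances have non-real solutions

### 4.1. Theorem

*Let $d=n=3$, and let the real forms $f_j,g_j$ be general. For small $\delta$, every $\delta$-stretched instance of the problem of twisted cubics meeting twelve lines has at least 30 non-real solutions.*

**Proof:** Here $K_7,\dots,K_{12}$ are six general real points of the plane. Dividing them into three pairs gives a triangle, whose sides join the paired points. There are 15 such triangles. Each of the six orderings $(A,B,C)$ of the sides of a triangle gives a partition $(J_1,J_2,J_3)$ and a real chain. In particular, $\gamma$ and the $\eta_k$ are real.

Proposition 3.4 gives a solution with
$$\chi^2=\gamma^2\,\frac{\varepsilon_4\eta_1}{\varepsilon_5\eta_2}\,(1+o(1)).$$
Let $\kappa(A,B,C)$ be the sign of $\varepsilon_4\varepsilon_5\eta_1\eta_2$. If $\kappa(A,B,C)=-1$, this solution is non-real for small $\delta$.

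We compute the sign. Let $P=P_1$ and $Q=P_2$ be the vertices $A\cap B$ and $B\cap C$. Both are normalized by $\ell=1$, independently of the ordering. Put $G=g_1g_2g_3$. For $j\le3$ we have $g_j(M_4)=(\tau_4-\tau_j)g_j(P)$, so
$$\eta_1=\frac{f_4(M_4)}{G(M_4)}\,G(P).$$
The fraction is homogeneous of even degree in $M_4$. Its sign therefore depends only on the point $A\cap\{g_4=0\}$. Call this sign $\alpha(A)$.

Next, $M_5=P+\tau_5Q$ with $\tau_5=-g_5(P)/g_5(Q)$. Hence
$$\eta_2=\frac{\omega(P,Q)}{\tau_5^2\,g_5(Q)},\qquad\text{where }\ \omega(P,Q)=f_5(P)g_5(Q)-f_5(Q)g_5(P).$$
We obtain
$$\kappa(A,B,C)=\operatorname{sign}\bigl(\varepsilon_4\varepsilon_5\;\alpha(A)\;G(P)\;g_5(Q)\;\omega(P,Q)\bigr).$$

Multiply over the six orderings of one triangle. The factor $\varepsilon_4\varepsilon_5$ occurs six times. Each side occurs twice as $A$. Each vertex occurs twice as $P$ and twice as $Q$. Each ordered pair of distinct vertices occurs once as $(P,Q)$. Since $\omega$ is alternating,
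$$\prod_{(A,B,C)}\kappa(A,B,C)=(-1)^3=-1.$$

Thus every triangle gives a non-real solution, and its complex conjugate is a second. For both, the projections of $\varphi(z_4),\varphi(z_5),\varphi(z_6)$ tend to the real points $[M_4],[M_5],[M_6]$. These points determine the sides of the triangle, because $g_4,g_5,g_6$ are general. The 30 solutions are therefore distinct. ∎

### 4.2. Theorem

*Let $d\ge4$ and $n\ge3$, and let the real forms be general. For small $\delta$, every $\delta$-stretched instance has a non-real solution.*

**Proof:** The root of unity $\zeta=e^{2\pi i/(d-1)}$ is not real. Apply Proposition 3.4 twice, with the same chain and the same $\sigma_k$, replacing $r_1$ by $\zeta r_1$ the second time. The ratio of the two values of $\chi$ tends to $\zeta$, so they cannot both be real. ∎

For cubics in higher dimension, non-real solutions are inherited from the hyperplane.

### 4.3. Proposition

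*Let $d=3$ and $n\ge4$, and let the real forms be general. Suppose the problem of cubics in $\mathbb P^{n-1}$ meeting $K_5,\dots,K_{4n}$ has a non-real solution. Then so does every $\delta$-stretched instance, for small $\delta$.*

**Proof:** Let $x(t),z_5,\dots,z_{4n}$ be a non-real solution in $\mathbb P^{n-1}$. For $j\le4$, choose a zero $z_j\in\mathbb P^1$ of $g_j\circ x$. By generality these zeros are simple and all the $z_j$ are distinct. Normalize so that $z_5,z_6,z_7$ are fixed real numbers, every $z_j$ is finite, and one coefficient of $x$ is 1. A normalized solution is real exactly when all its coefficients and marked points are real.

Put $y=\varepsilon_4c(t)$. The equations in $\mathbb P^n$ are
$$g_j(x(z_j))=0,\qquad \varepsilon_4c(z_j)=\varepsilon_jf_j(x(z_j)).$$
After dividing by $\varepsilon_{\max(j,4)}$ and letting $\delta\to0$, the second equation becomes $c(z_j)=0$ for $j\le3$, becomes $c(z_4)=f_4(x(z_4))$ for $j=4$, and becomes $f_j(x(z_j))=0$ for $j\geq5$. Our data, with $c$ found by interpolation, form a nonsingular solution of this block triangular system. It persists for small $\delta$ and remains non-real. ∎

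Suppose an instance is built by stretching repeatedly, from $\mathbb P^2$ up to $\mathbb P^n$, with general forms and small enough $\delta$ at each stage. Together, these three results show that it has non-real solutions whenever $d,n\ge3$. They say nothing about instances that are not stretched.

## 5. Rational normal curves osculating two hyperplanes

A hyperplane *osculates* a rational normal curve in $\mathbb P^n$ if it meets the curve in a single point. With conditions of this kind, roots of unity appear in every instance. The next count is elementary, and for $n=2$ it is the classical count of four conics.

### 5.1. Theorem

*Let $n\geq 2$. There are $n^n$ rational normal curves in $\mathbb P^n$ that pass through $n+1$ general points and osculate two general hyperplanes. Suppose these figures are real. If $n$ is odd, exactly one of the curves is real. If $n$ is even, either none or $2^n$ are real.*

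**Proof:** Let the hyperplanes be $f=0$ and $g=0$. Represent the points by a basis $p_0,\dots,p_n$ with $g(p_i)=1$, and scale $f$ so that $f(p_0)=1$. The numbers $a_i=f(p_i)$ are nonzero and distinct.

A solution has a unique coordinate $t$ that takes the values $0$ and $\infty$ at the two points of osculation, and the value $1$ at $p_0$. Scale its parametrization $x(t)$ so that $g(x(t))=1$. Then $f(x(t))=t^n$. The parameter $z_i$ of $p_i$ thus satisfies
$$z_i^{\,n}=a_i,\qquad x(z_i)=p_i,\qquad z_0=1.$$
By Lagrange interpolation,
$$x(t)=\sum_{i=0}^n p_i\prod_{j\ne i}\frac{t-z_j}{z_i-z_j}.$$

Conversely, any choice of the roots $z_1,\dots,z_n$ makes this formula a rational normal curve with $g(x(t))=1$ and $f(x(t))=t^n$. There are therefore $n^n$ curves. For real figures, uniqueness of the coordinate shows that a curve is real exactly when all its $z_i$ are real. ∎

For example, exactly one of the 27 twisted cubics through four general real points and osculating two general real planes is real.

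## 6. Totally real subvarieties of Grassmannians

Let $\mathbb G$ be the Grassmannian of $k$-dimensional subspaces of $\mathbb C^n$. We use the following theorem.

### 6.1. Theorem ([MTV])

*Fix flags osculating a real rational normal curve at distinct real points. Any Schubert varieties for these flags, one for each flag, whose codimensions sum to $\dim\mathbb G$ meet transversally and only in real points.*

### 6.2. Definition

A real subvariety $Z\subset\mathbb G$ of pure dimension is *totally real* if there is a real flag $F$ with the following property. Whenever a Schubert variety $\Omega F$ of complementary dimension has intersection number $c>0$ with $Z$, the set $Z\cap\Omega F$ consists of exactly $c$ points, all real.

Each of these points has intersection multiplicity one, so the intersection is transverse there ([F], §8.2). The property therefore survives small real changes of $F$. Real Schubert varieties are totally real, as one sees by using an opposite flag.

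### 6.3. Theorem

*Let $Z_1,\dots,Z_b\subset\mathbb G$ be totally real, with codimensions summing to $\dim\mathbb G$. Then the problem of intersecting general translates of $Z_1,\dots,Z_b$ is fully real.*

The proof degenerates each $Z_i$ to a cycle of Schubert varieties under a torus, a standard device (compare [B]). Unlike the limits required in [S1], this cycle may have multiplicities. We keep track of its real sheets.

**Proof:** Let $Z$ be totally real. By Kleiman's theorem [K], after moving $F$ slightly, we may assume that the intersection points lie in the open Schubert cells. Choose real coordinates in which $F_i$ is spanned by the last $i$ basis vectors, and let $E$ be the opposite flag.

For a $k$-subset $I$, consider the chart of subspaces with basis
$$e_i+\sum_{j\notin I}x_{ij}e_j\qquad(i\in I).$$
Let $u$ denote the coordinates with $j<i$, and $v$ those with $j>i$. Then $\{v=0\}$ is a Schubert cell $\Omega_I^\circ$ for $E$, and $\{u=0\}$ is the dual cell for $F$. Write $[Z]=\sum c_I(Z)[\Omega_I]$. If $c_I(Z)>0$, then near the points of $Z\cap\{u=0\}$, the variety $Z$ consists of $c_I(Z)$ disjoint graphs $v=\psi(u)$. Each $\psi$ is holomorphic near $0$ and has real Taylor coefficients.

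Let $\lambda(t)=\operatorname{diag}(t,t^2,\dots,t^n)$ for $t>0$. It multiplies $x_{ij}$ by $t^{j-i}$. Thus $\lambda(t)Z$ contains the disjoint real sheets
$$v=\lambda(t)\,\psi\bigl(\lambda(t)^{-1}u\bigr).$$
For small $t$ these are defined over any given compact set of values of $u$. As $t\to0$ they converge there, with their derivatives, to $\Omega_I^\circ$.

After translating the $Z_i$, we may use the same coordinates for all of them. By Theorem 6.1, there are $h_1,\dots,h_b\in GL_n(\mathbb R)$ for which every intersection
$$h_1\Omega_{I_1}\cap\dots\cap h_b\Omega_{I_b}$$
of expected dimension zero is transverse and real. Moving the $h_i$ slightly puts all these points in the open cells.

Take one such point $p$, and for each $i$ choose a sheet of $h_i\lambda(t)Z_i$ tending to $h_i\Omega^\circ_{I_i}$. For small $t$, these sheets meet transversally in a unique point near $p$. That point is real, by uniqueness. Different choices of sheets give different points. So do different tuples $(I_1,\dots,I_b)$, since distinct cells for one flag are disjoint. We obtain
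$$\sum_{I_1,\dots,I_b}\ \prod_i c_{I_i}(Z_i)\cdot\deg\prod_i[\Omega_{I_i}]\ =\ \deg\prod_i[Z_i]$$
real transverse points. They persist under a small general real change of the translates. By Kleiman's theorem, they are then the whole intersection. ∎

## 7. Linear spaces on quadrics

### 7.1. Lemma

*Let $n\ge2k$, and let $q$ be a nondegenerate real quadratic form on $\mathbb C^n$ with a real isotropic subspace of dimension $k$. Then the variety $Z(q)\subset\mathbb G$ of isotropic subspaces is totally real.*

**Proof:** The class of $Z(q)$ is $2^k$ times the Schubert class of the partition $(k,k-1,\dots,1)$ ([F], §14.7). The dual Schubert variety is
$$\Omega F=\{U:\dim(U\cap F_{2i})\ge i\ \text{ for }1\le i\le k\}.$$
Choose mutually orthogonal real hyperbolic planes $H_1,\dots,H_k$, and a real flag with $F_{2i}=H_1\oplus\dots\oplus H_i$.

Let $U\in Z(q)\cap\Omega F$. Since $q$ is nondegenerate on $F_{2i}$, the space $U_i=U\cap F_{2i}$ has dimension exactly $i$. The orthogonal complement of $U_{i-1}$ in $F_{2i}$ is $U_{i-1}\oplus H_i$. Hence $U_i$ is the sum of $U_{i-1}$ and one of the two isotropic lines of $H_i$. Every sequence of such choices occurs. This gives exactly $2^k$ points, all real. ∎

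### 7.2. Lemma

*Let $Y\subset\mathbb P^{n-1}$ be a real variety of pure codimension $k+a-1$, where $a\ge1$. Suppose some real linear space of complementary dimension meets $Y$ in exactly $\deg Y$ points, all real. Then the variety of $U\in\mathbb G$ such that $\mathbb P(U)$ meets $Y$ is totally real.*

**Proof:** This variety has class $\deg Y$ times the special Schubert class of codimension $a$. The dual Schubert variety is $\{U:F_{k-1}\subset U\subset F_{k+a}\}$. Take $\mathbb P(F_{k+a})$ to be the given linear space, and $F_{k-1}$ a general real subspace of $F_{k+a}$. The intersection consists of the spans of $F_{k-1}$ with the $\deg Y$ real points. These spans are distinct, since $F_{k-1}$ has codimension at least two in $F_{k+a}$. ∎

### 7.3. Theorem

*Consider an enumerative problem for $(k-1)$-planes in $\mathbb P^{n-1}$ in which each condition has one of the following forms:*

1. *a Schubert condition;*
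2. *to lie on a general quadric, where $n\ge2k$;*
3. *to meet a general translate of a variety $Y$ as in Lemma 7.2.*

*Then the problem is fully real.*

**Proof:** Every smooth quadric is a translate of the one in Lemma 7.1. Apply Theorem 6.3 with Lemmas 7.1 and 7.2. ∎

For example, the 512 lines on an intersection of four quadrics in $\mathbb P^7$ can all be real, as can the 1024 planes on an intersection of three quadrics in $\mathbb P^8$. The case of two quadrics is classical. Planes tangent to quadrics were treated by Sottile and Theobald [ST]. Taking every $Y$ to be a rational normal curve recovers the last theorem of [S1].
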